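\documentclass[bj,authoryear]{imsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[section]{algorithm}
\usepackage{algorithmic}

\startlocaldefs
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dint}{{\rm d}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\shrink}{\operatorname{shrink}}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{Reversibility and positivity of elliptical slice sampling by a one-step recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Elliptical slice sampling by a one-step recursion}

\begin{abstract}
We give a short proof of the theorem of \cite{HTR25} that elliptical slice sampling on a separable Hilbert space is reversible and has a positive semi-definite Markov operator. Conditioning on the first proposal writes the bilinear form of the shrinkage procedure as a rank-one form plus a mixture of forms of the same kind. Both properties then follow from a single induction.
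\end{abstract}

\begin{keyword}
\kwd{Elliptical slice sampling}
\kwd{positive semi-definiteness}
\kwd{reversibility}
\kwd{shrinkage procedure}
\end{keyword}

\end{frontmatter}

\section{Introduction}

Posterior distributions with a Gaussian prior are often explored by elliptical slice sampling (ESS), a Markov chain Monte Carlo method due to \cite{MAM10}. One transition picks a random ellipse through the current state and a random likelihood threshold. It then looks for a point of the ellipse above the threshold with the shrinkage procedure of \cite{Neal03}, in which every rejected proposal narrows the range of the next one. Reversibility of this transition ensures that the posterior is stationary. Positive semi-definiteness excludes negative spectrum and is a hypothesis in comparison theorems for slice samplers, see e.g.\ \cite{PRSW24}.

Two kinds of argument are in use. The first matches each run of the algorithm with a backward run and checks that the two have the same brackets and the same joint density, see \cite[Section~4.3]{Neal03} and \cite[Section~2.3]{MAM10}. A detailed version for a multiproposal variant is given in \cite{SGCHT26}. These works argue in finite dimensions and do not establish positivity. The second is that of \cite{HTR25}, who prove both properties on Hilbert spaces for lower semicontinuous likelihoods. They describe shrinkage as a stopped Markov chain of triples of angles, compute the conditional law of the starting angle given the history of that chain, and show that the chain commutes with reflections. Related reversibility results for other samplers can be found in \cite{DGHR23,HJCD24,MT26}.

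We reprove the full theorem of \cite{HTR25} with two simplifications:
\begin{enumerate}
\item We examine only the first proposal of the shrinkage procedure. This gives the recursion \eqref{eq:recursion}, which visibly preserves symmetry and positivity. No law of a whole run, backward run or conditional law of the starting angle is needed.
\item We pass from the circle to the Hilbert space by rotations instead of reflections. Since brackets are treated as open arcs, the rotation invariance of shrinkage can be read off from its definition.
\end{enumerate}
Several ingredients are borrowed, and we prove them again for completeness. The observation that starting points which are not separated by a rejected proposal receive the same bracket goes back to \cite{Neal03}. Conditioning on the first proposal is used in \cite[Section~3.1]{Cam26} to count shrinkage steps when the slice is an interval. Our termination argument is that of \cite[Lemma~2.7]{HTR25}. The averaging over the angle in Lemma~\ref{lem:average} follows \cite[Lemma~3.3]{HTR25} and the auxiliary model of \cite[Section~2.1]{MAM10}; see also \cite{RU13} for the transfer of positivity from slices to a slice sampler. What appears to be new is the recursion for the bilinear form. Unrolling it yields a mixture of rank-one forms, which is the structure that \cite{HTR25} reach through conditional distributions.

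The setting is as follows. Let $\cH$ be a real separable Hilbert space of finite or infinite dimension, and let $\mu_0=\mathcal N(0,C)$ be a centred Gaussian measure on its Borel $\sigma$-algebra. For a Borel function $\rho\colon\cH\to(0,\infty)$ with $Z:=\int_\cH\rho\,\dint\mu_0<\infty$, the target distribution is
\[
\mu(\dint x)=\frac1Z\,\rho(x)\,\mu_0(\dint x).
\]

Section~\ref{sec:prelim} states the algorithm and treats the shrinkage procedure. Section~\ref{sec:ess} contains the main theorem and its proof.

\section{Preliminaries and notation}
\label{sec:prelim}

Let $\T=\mathbb R/2\pi\mathbb Z$ be the circle, and write $|S|$ for the Lebesgue measure of a Borel set $S\subseteq\T$. An \emph{arc} is a non-empty connected open subset of $\T$; in particular, $\T$ is an arc. For an arc $I$ and $\gamma\in I$, let $\cC(I,\gamma)$ be the set of connected components of $I\setminus\{\gamma\}$. It consists of one arc if $I=\T$ and of two arcs otherwise. For $x,w\in\cH$ and $t>0$ put
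\[
p_{x,w}(\theta):=x\cos\theta+w\sin\theta,
\qquad
S(x,w,t):=\{\theta\in\T\colon \rho(p_{x,w}(\theta))>t\}.
\]
One transition of ESS is described by Algorithms~\ref{alg:shrink} and~\ref{alg:ess}.

\begin{algorithm}[htb]
\caption{The procedure $\shrink(\theta,S,I)$}
\label{alg:shrink}
\textbf{Input:} a Borel set $S\subseteq\T$, an arc $I$ (the bracket) and $\theta\in S\cap I$.
\begin{algorithmic}[1]
\STATE Draw a proposal $\gamma$ uniformly from $I$.
\STATE If $\gamma\in S$, return $\gamma$.
\STATE Otherwise return $\shrink(\theta,S,J)$, where $J$ is the arc in $\cC(I,\gamma)$ that contains $\theta$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htb]
\caption{One transition of ESS}
\label{alg:ess}
\textbf{Input:} the current state $x\in\cH$.
\begin{algorithmic}[1]
\STATE Draw $t$ uniformly from $(0,\rho(x))$ and, independently, $w$ from $\mu_0$.
\STATE Return $p_{x,w}\big(\shrink(0,S(x,w,t),\T)\big)$.
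\end{algorithmic}
\end{algorithm}

The arc $J$ exists because $\gamma\notin S$ forces $\gamma\neq\theta$. This is the usual algorithm, read modulo $2\pi$. Indeed, in \cite[Figure~2]{MAM10} and \cite[Algorithm~2.1]{HTR25} the first proposal $\gamma$ is uniform on $[0,2\pi)$. Its rejection leaves the bracket $(\gamma-2\pi,\gamma)$, which parametrizes $\T\setminus\{\gamma\}$ by arc length. Each later rejected proposal replaces the lower end of the bracket if it is negative and the upper end otherwise, so the component containing $0$ is kept.

For the call $\shrink(\theta,S,I)$, let $\tau\in\{1,2,\dots,\infty\}$ be the number of proposals, let $\Gamma$ be the output if $\tau<\infty$, and let $\mathbb E_{\theta,S,I}$ denote expectation. For bounded Borel $u\colon\T\to\mathbb R$ and $n\geq0$ define
\[
Q^n_{S,I}u(\theta):=\mathbb E_{\theta,S,I}\big[u(\Gamma)\mathbf 1_{\{\tau\le n\}}\big],
\qquad
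Q_Su(\theta):=\mathbb E_{\theta,S,\T}\big[u(\Gamma)\mathbf 1_{\{\tau<\infty\}}\big].
\]
If arcs other than $\T$ are coded by initial point and length, each step of Algorithm~\ref{alg:shrink} is a Borel function of $\theta$, $I$ and one uniform random number, and also of $(x,w,t)$ when $S=S(x,w,t)$. Hence all expectations below are jointly measurable in their parameters.

A rotation of $\T$ preserves arcs, uniform distributions and connected components. It therefore commutes with every line of Algorithm~\ref{alg:shrink}, so that
\begin{equation}
\label{eq:rotation}
Q_Su(\theta)=Q_{S-\theta}\big[u(\theta+\cdot)\big](0),\qquad\theta\in S.
\end{equation}

\subsection{Termination of the shrinkage procedure}

\begin{lem}
\label{lem:stop}
If $S\subseteq\T$ is open and $\theta\in S$, then $\shrink(\theta,S,\T)$ terminates almost surely.
\end{lem}

\begin{proof}
Choose $\varepsilon\in(0,\pi)$ with $(\theta-\varepsilon,\theta+\varepsilon)\subseteq S$. An arc containing $\theta$ either lies within this neighbourhood or contains one of its two halves. Thus, given the past, each proposal is accepted with probability at least $\varepsilon/(2\pi)$, and $\mathbb P(\tau>n)\le(1-\varepsilon/(2\pi))^n\to0$.
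\end{proof}

\subsection{Symmetry and positivity of the shrinkage procedure}

Call a bilinear form $B$ on the bounded Borel functions on $\T$ a \emph{semi-inner product} if $B(u,v)=B(v,u)$ and $B(u,u)\geq0$ for all $u,v$. Both conditions survive sums, integration against non-negative measures and pointwise limits. The next lemma is the core of the proof.

\begin{lem}
\label{lem:key}
For every Borel set $S\subseteq\T$, the form
\[
B_S(u,v):=\int_S Q_Su(\theta)\,v(\theta)\,\dint\theta
\]
is a semi-inner product.
\end{lem}

\begin{proof}
Fix $S$. For an arc $I$ and $n\geq0$ set $B^n_I(u,v):=\int_{S\cap I}Q^n_{S,I}u(\theta)\,v(\theta)\,\dint\theta$. Conditioning on the first proposal $\gamma$ gives, for $\theta\in S\cap I$,
\[
Q^{n+1}_{S,I}u(\theta)
=\frac1{|I|}\int_{S\cap I}u(\gamma)\,\dint\gamma
+\frac1{|I|}\int_{I\setminus S}\ \sum_{J\in\cC(I,\gamma)}\mathbf 1_J(\theta)\,Q^n_{S,J}u(\theta)\,\dint\gamma,
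\]
where a summand with $\theta\notin J$ is read as zero. Multiply by $v(\theta)$ and integrate over $S\cap I$. The integrands are bounded and $\cC(I,\gamma)$ does not depend on $\theta$, so Fubini's theorem yields
\begin{equation}
\label{eq:recursion}
B^{n+1}_I(u,v)
=\frac1{|I|}\Big(\int_{S\cap I}u\Big)\Big(\int_{S\cap I}v\Big)
+\frac1{|I|}\int_{I\setminus S}\ \sum_{J\in\cC(I,\gamma)}B^n_J(u,v)\,\dint\gamma .
\end{equation}
The first term on the right is a semi-inner product, and $B^0_I=0$. By induction on $n$, simultaneously for all arcs, every $B^n_I$ is a semi-inner product. By bounded convergence, so is $B_S=\lim_{n\to\infty}B^n_\T$.
\end{proof}

\section{Reversibility and positive semi-definiteness of ESS}
\label{sec:ess}

The kernel of Algorithm~\ref{alg:ess} is $H(x,A)=\mathrm H\mathbf 1_A(x)$, where for bounded Borel $f\colon\cH\to\mathbb R$
\begin{equation}
\label{eq:kernel}
\mathrm Hf(x)=\frac1{\rho(x)}\int_0^{\rho(x)}\int_\cH Q_{S(x,w,t)}(f\circ p_{x,w})(0)\,\mu_0(\dint w)\,\dint t .
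\end{equation}
We write $\langle\cdot,\cdot\rangle_\mu$ for the inner product of the real space $L^2(\mu)$. The following statement is \cite[Theorem~3.1]{HTR25}, together with the well-definedness of $H$.

\begin{thm}
\label{thm:main}
Let $\cH$ be a separable Hilbert space, let $\mu_0=\mathcal N(0,C)$, and let $\rho\colon\cH\to(0,\infty)$ be lower semicontinuous with $Z=\int_\cH\rho\,\dint\mu_0<\infty$. Then Algorithm~\ref{alg:ess} terminates almost surely from every $x\in\cH$, and its transition kernel $H$ is reversible with respect to $\mu$, that is,
\[
\int_{A'}H(x,A)\,\mu(\dint x)=\int_AH(x,A')\,\mu(\dint x)
\qquad\text{for all Borel sets }A,A'\subseteq\cH .
\]
Moreover, the operator $\mathrm Hf(x)=\int_\cH f(y)\,H(x,\dint y)$ on $L^2(\mu)$ satisfies $\langle\mathrm Hf,f\rangle_\mu\geq0$ for all $f\in L^2(\mu)$.
\end{thm}

It remains to link $\mathrm H$ to the forms $B_S$. Let $\nu$ be the measure $\mu_0(\dint x)\,\mu_0(\dint w)\,\dint t$ on $\cH\times\cH\times(0,\infty)$.

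\begin{lem}
\label{lem:average}
For all bounded Borel $f,g\colon\cH\to\mathbb R$,
\begin{equation}
\label{eq:average}
\langle\mathrm Hf,g\rangle_\mu
=\frac1{2\pi Z}\int B_{S(x,w,t)}\big(f\circ p_{x,w},\,g\circ p_{x,w}\big)\,\dint\nu(x,w,t).
\end{equation}
\end{lem}

\begin{proof}
Define
\[
F_\theta(x,w,t):=Q_{S(x,w,t)}(f\circ p_{x,w})(\theta)\;g(p_{x,w}(\theta))
\quad\text{if }\theta\in S(x,w,t),
\]
and $F_\theta(x,w,t):=0$ otherwise. Since $0\in S(x,w,t)$ exactly when $t<\rho(x)$, formula \eqref{eq:kernel} gives
\begin{equation}
\label{eq:zero}
\int F_0\,\dint\nu=Z\,\langle\mathrm Hf,g\rangle_\mu,
\qquad\text{with}\qquad
\int|F_0|\,\dint\nu\le Z\,\|f\|_\infty\|g\|_\infty .
\end{equation}

Fix $\theta\in\T$, and put $x_\theta:=x\cos\theta+w\sin\theta$ and $w_\theta:=w\cos\theta-x\sin\theta$. Under $\mu_0\otimes\mu_0$ the pair $(x_\theta,w_\theta)$ is centred Gaussian. Each component has covariance $(\cos^2\theta+\sin^2\theta)C=C$, and the cross-covariance is $(\sin\theta\cos\theta-\cos\theta\sin\theta)C=0$. Hence the map $(x,w,t)\mapsto(x_\theta,w_\theta,t)$ preserves $\nu$.

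The addition formulas give $p_{x_\theta,w_\theta}=p_{x,w}(\theta+\cdot)$, and so $S(x_\theta,w_\theta,t)=S(x,w,t)-\theta$. By \eqref{eq:rotation},
\[
F_\theta(x,w,t)=F_0(x_\theta,w_\theta,t).
\]
Therefore both parts of \eqref{eq:zero} hold with $F_\theta$ in place of $F_0$. Integrating the first over $\theta\in\T$ and applying Fubini's theorem, which the second permits, gives \eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\rho$ is lower semicontinuous and $p_{x,w}$ is continuous, $S(x,w,t)$ is open. It contains $0$ when $t<\rho(x)$. Lemma~\ref{lem:stop} thus gives termination, and $H$ is a Markov kernel.

By Lemmas~\ref{lem:key} and~\ref{lem:average}, for bounded Borel $f,g$ we have
\[
\langle\mathrm Hf,g\rangle_\mu=\langle\mathrm Hg,f\rangle_\mu
\qquad\text{and}\qquad
\langle\mathrm Hf,f\rangle_\mu\geq0 .
\]
With $f=\mathbf 1_A$ and $g=\mathbf 1_{A'}$, the equality is reversibility. In particular $\mu$ is stationary, so $\mathrm H$ is a contraction on $L^2(\mu)$ by Jensen's inequality. Bounded functions are dense in $L^2(\mu)$, and the inequality extends to all of $L^2(\mu)$ by continuity.
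\end{proof}

\begin{rem}
\label{rem:borel}
Lower semicontinuity entered only through Lemma~\ref{lem:stop}. Without it, termination can fail at individual states, see \cite[Example~2.2]{HTR25}. The same conditioning shows that such states form a $\mu$-null set for every Borel $\rho>0$ with $Z<\infty$. For a Borel set $S$ let $m^n_I:=\int_{S\cap I}\mathbb E_{\theta,S,I}[\min\{\tau,n\}]\,\dint\theta$. Then $m^0_I=0$ and, as in \eqref{eq:recursion},
\[
m^{n+1}_I=|S\cap I|+\frac1{|I|}\int_{I\setminus S}\ \sum_{J\in\cC(I,\gamma)}m^n_J\,\dint\gamma .
\]
Since $\sum_{J\in\cC(I,\gamma)}|J|=|I|$, induction gives $m^n_I\le|S\cap I|+|I\setminus S|=|I|$. By monotone convergence, $\int_S\mathbb E_{\theta,S,\T}[\tau]\,\dint\theta\le2\pi$. Hence $Q_S1=1$ almost everywhere on $S$, and $B_S(1,1)=|S|$. Now \eqref{eq:average} yields
\[
\int_\cH H(x,\cH)\,\mu(\dint x)
=\frac1{2\pi Z}\int|S(x,w,t)|\,\dint\nu
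=\frac1{2\pi Z}\int_\T\int_{\cH\times\cH}\rho(x_\theta)\,\dint(\mu_0\otimes\mu_0)\,\dint\theta=1 .
\]
So $H(x,\cH)=1$ for $\mu$-almost every $x$. If a non-terminating run is declared to return $x$, the resulting Markov kernel agrees with $H$ at $\mu$-almost every state. By the proof above, it is reversible and positive semi-definite.
\end{rem}

\section{Summary and outlook}

An accepted proposal contributes a rank-one form to the shrinkage kernel, and a rejected one splits the bracket into pieces on which the procedure starts afresh. This is the content of \eqref{eq:recursion}. Combined with the rotation invariance of a pair of independent Gaussian vectors, it proves reversibility and positive semi-definiteness of ESS at the same time.

Lemma~\ref{lem:key} concerns only the circle, so it also covers the shrinkage step of samplers that move along other closed curves, such as the great circles in \cite{HHKR23}. Furthermore, the induction applied to $B^{n+1}_I-B^n_I$ shows that $B^n_\T(u,u)$ increases to $B_S(u,u)$. Whether this monotone approximation helps in estimating the spectral gap of ESS is not pursued here.

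\end{document}
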